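\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
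\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[An elementary sup-norm bound in prime level]{An elementary sup-norm bound for Hecke-Maa{\ss} forms of prime level on $\PGL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toma's bounds for Hecke-Maa{\ss} forms of prime level $N$ in the bulk of $\Gamma_0(N) \backslash \SL_n(\R)/\SO(n)$. It yields the bound $N^{-1/(8n)} \log N$ unconditionally, for every $n \geq 2$. This saving was previously obtained under GRH, while the unconditional saving was $1/(4n^2)$ and required $n$ to be prime. The matrix counting rests on one packing argument and Hensel's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n \geq 2$ and let $N$ be a prime. Put $G = \SL_n(\R)$ and $K = \SO(n)$, and let $\Gamma = \Gamma_0(N)$ consist of the matrices in $\SL_n(\Z)$ whose last row is a multiple of $e_n = (0, \ldots, 0, 1)$ modulo $N$. We work on
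\[
X_n(N) = \Gamma \backslash G / K,
\]
with a measure induced by a Haar measure on $G$ that does not depend on $N$, so that the total volume is $\asymp N^{n-1}$. By a Hecke-Maa{\ss} form we mean an eigenfunction $\phi$ of all invariant differential operators and all Hecke operators away from $N$, with $\norm{\phi}_2 = 1$. For a fixed spectral parameter $\mu$, such a form is $O(1)$ away from the cusps. The aim is to improve this baseline by a power of $N$.

\subsection{Some history}
Amplification entered the subject with the work of Iwaniec and Sarnak \cite{IS} on the eigenvalue aspect for $n = 2$. For newforms of square-free level on the same group, Blomer and Holowinsky \cite{BH} obtained the first power saving in $N$. The exponent was later brought to $-1/6$ by Harcos and Templier \cite{HT} and to $-1/4$ by Khayutin, Nelson and Steiner \cite{KNS}.

For general $n$, Blomer and Maga \cite{BM4, BMn} treated the spectral aspect, Hu \cite{Hu} the depth aspect for minimal vectors, and Toma \cite{To1} compact quotients arising from division algebras. The spaces $X_n(N)$ of prime level were first handled by Toma in \cite{To}. He defines a subset $\Omega_N \subset X_n(N)$, the \emph{bulk}, and proves for cuspidal newforms that
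\begin{align}
\norm{\phi|_{\Omega_N}}_\infty &\ll N^{-\frac{1}{4n^2} + \varepsilon} && \text{if $n$ is prime,} \label{eq-toma-1} \\
\norm{\phi|_{\Omega_N}}_\infty &\ll N^{-\frac{1}{8n} + \varepsilon} && \text{for all $n$, under a hypothesis implied by GRH.} \label{eq-toma-2}
\end{align}
These are Theorems 1 and 2 of \cite{To}. The proof of \eqref{eq-toma-1} combines a reduction theory for the Fricke involution, the amplifier of \cite{BM4}, Heath-Brown's bound for points on curves \cite{HB}, an irreducibility theorem of Schinzel \cite{Sch}, and a cusp-by-cusp study of degenerate matrices. We know of no other proof. Our argument needs none of these five ingredients.

\subsection{Statement of results}
For $z \in G$, let $L_z = \Z^n z$ be the lattice spanned by the rows of $z$, and write $\lambda_1$ for the length of a shortest non-zero vector of a lattice. The Fricke involution of \cite{To} is
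\[
z' = N^{-1/n} \diag(1, \ldots, 1, N)\, z^{-T}.
\]
Up to rotation, $L_z$ and $L_{z'}$ depend only on the image of $z$ in $X_n(N)$. Given a compact set $\Omega \subset X_n(1)$, with preimage $\Omega_N^\natural$ in $X_n(N)$, and a constant $c > 0$, we put
\[
\Omega_N^+ = \{ z \in \Omega_N^\natural : \lambda_1(L_{z'}) \geq c N^{-1/(2n)} \}.
\]
For small enough $c$, independent of $N$, this set contains Toma's bulk $\Omega_N$. We recall the definition of the latter and check the inclusion in Section \ref{sec-bulk}.

\begin{theorem} \label{thm-bulk}
Let $n \geq 2$, let $N$ be prime, and let $\phi$ be a Hecke-Maa{\ss} form on $X_n(N)$ with spectral parameter $\mu$. Then
\[
\norm{\phi|_{\Omega_N^+}}_\infty \ll_{\Omega, c, n, \mu} N^{-\frac{1}{8n}} \log N.
\]
In particular, the same bound holds on $\Omega_N$.
\end{theorem}

Since $8n \leq 4n^2$, this contains \eqref{eq-toma-1}, and it gives \eqref{eq-toma-2} with no hypothesis. For $n = 2$ it is weaker than the results quoted above.

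We deduce Theorem \ref{thm-bulk} from a pointwise bound in which no compact set appears. With $\norm{\cdot}$ the Euclidean operator norm, define
\begin{equation} \label{eq-rho}
\rho(z) = \min \{ \norm{z^{-1} \xi z} : 0 \neq \xi \in M_n(\Z), \ \text{the last row of $\xi$ is divisible by $N$} \}.
\end{equation}

\begin{theorem} \label{thm-point}
There is an absolute constant $\rho_0$ such that, for $\phi$ as in Theorem \ref{thm-bulk} and every $z \in G$ with $\rho(z) \geq \rho_0$, we have
\[
\phi(z) \ll_{n, \mu} \rho(z)^{-1/4} \log \rho(z).
\]
\end{theorem}

We do not assume that $\phi$ is new or cuspidal. As in \cite{To}, no saving is claimed in the cuspidal regions, where $\rho(z)$ is small.

\subsection{Methods}
Amplification leads to counting matrices in the order $\cR$ of integral matrices whose last row is a multiple of $e_n$ modulo $N$. The simplification comes from three sources.

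\subsubsection{A character of the order}
The bottom right entry defines a ring homomorphism $\psi \colon \cR \to \F_N$, and $\rho(z)$ is the least size of a non-zero element of its kernel. A small matrix is therefore determined by a single residue class. This is an intrinsic form of Toma's principle that a small matrix is determined by its last row \cite[Section 6.2]{To}, and it gives the basic count without any choice of basis. Since $\F_N$ has no nilpotents, it also shows at once that a small matrix with only one eigenvalue is scalar. This replaces the analysis of cusps in \cite[Section 6.4]{To}.

\subsubsection{The amplifier}
We use the relation between $T(p)T(p)^*$ and the sum over $p$-neighbours of a lattice, in Kneser's terminology. For $n = 2$ this is the amplifier of \cite{IS}. It was developed for $n = 3$ in \cite{HRR} and for $n \geq 4$ by Ricotta \cite{Ri}, who proposed applying it in the level aspect. With primes of size $P$ it produces matrices of size $P^2$, against $P^n$ in \cite{To}, and this accounts for the better exponent. The papers \cite{HRR, Ri} compute the square of the neighbour operator exactly. We need only an upper bound, which we prove directly in Lemma \ref{lemma-neighbours}. Our pre-trace inequality counts overlaps of Hecke translates, in the manner of Silberman and Venkatesh \cite[Section 3]{SV}.

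\subsubsection{Perfect power determinants}
Following \cite[Section 6.3]{To}, we group together matrices that differ by a scalar. This leads to the equation $\det(t + \gamma) = (pq)^n$ in an integer $t \ll P^2$ and primes $p, q \asymp P$. We observe that it forces $t$ to be a root modulo $p^2$ of a fixed separable polynomial. For all but boundedly many $p$, Hensel's lemma then leaves $O(1)$ values of $t$. No irreducibility is required, so $n$ need not be prime.

\subsection*{Notation}
Vectors are rows, $|v|$ is the Euclidean length, and scalars are identified with scalar matrices. Implied constants may depend on $n$ and $\mu$, and in Section \ref{sec-final} on $\Omega$ and $c$ where these occur. The letters $p$ and $q$ denote primes different from $N$. For a point $z \in G$, fixed throughout Sections \ref{sec-lattices}--\ref{sec-count}, we write
\[
\rho = \rho(z), \qquad \norm{\gamma}_z = \norm{z^{-1} \gamma z}, \qquad H(\Lambda) = \{ \gamma \in \cR : \norm{\gamma}_z \leq \Lambda \}.
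\]
If $\det g > 0$, we put $\tilde g = (\det g)^{-1/n} g \in G$.

\section{Preliminaries on lattices} \label{sec-lattices}

\subsection{Hecke operators}
Let $\Z_{(N)}$ be the localisation of $\Z$ at $N$, and let $\cL$ be the set of lattices $M \subset \Q^n$ with $M \otimes \Z_{(N)} = \Z_{(N)}^n$. Let $\Delta$ be the group of matrices in $\GL_n(\Z_{(N)})$ with positive determinant whose last row is a multiple of $e_n$ modulo $N$. The integral elements of $\Delta$ lie in $\cR$.

Every lattice in $\cL$ has an upper triangular basis with positive diagonal, so $\Delta$ acts transitively on $\cL$ from the right. The stabiliser of $\Z^n$ is $\Gamma$. We may therefore define a function on $\cL$ by
\[
\Phi(\Z^n g) = \phi(\tilde g z) \qquad (g \in \Delta).
\]
In particular, $\Phi(\Z^n) = \phi(z)$.

A lattice has $d_p = 1 + p + \cdots + p^{n-1}$ sublattices of index $p$, and as many superlattices of index $p$. The Hecke operator $T(p)$ attached to $\Gamma \diag(p, 1, \ldots, 1) \Gamma$ sums over the former, and its adjoint sums over the latter. If $T(p) \phi = \lambda(p) \phi$, we thus have
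\begin{equation} \label{eq-hecke}
\sum_{[M : M'] = p} \Phi(M') = \lambda(p) \Phi(M), \qquad \sum_{[M' : M] = p} \Phi(M') = \overline{\lambda(p)} \Phi(M)
\end{equation}
for all $M \in \cL$.

\subsection{Neighbours}
We call $M, M' \in \cL$ \emph{$p$-neighbours}, and write $M \sim_p M'$, if $M \cap M'$ has index $p$ in both. Such lattices have the same covolume, satisfy $pM \subset M'$, and agree at all primes other than $p$.

Pass from $M$ to a sublattice of index $p$, and from there to a superlattice of index $p$. Of these $d_p^2$ paths, $d_p$ return to $M$, and the others reach each $p$-neighbour exactly once. So $M$ has fewer than $d_p^2$ neighbours, and \eqref{eq-hecke} gives
\begin{equation} \label{eq-neighbour}
\sum_{M' \sim_p M} \Phi(M') = (|\lambda(p)|^2 - d_p) \Phi(M).
\end{equation}

\begin{lemma} \label{lemma-neighbours}
Let $A, B \in \cL$ be distinct, and let $r$ be the number of $M$ with $M \sim_p A$ and $M \sim_q B$. If $r > 1$, then $p = q$, $r \leq 2d_p$, and either $pA \subset B$ or $pB \subset A$.
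\end{lemma}

\begin{proof}
If $p \neq q$, then $M$ agrees with $B$ at $p$ and with $A$ at all other primes, so $r \leq 1$.

Let $p = q$ and let $M$ be a common neighbour. Put $A_1 = A \cap M$ and $B_1 = B \cap M$. Either $A_1 = B_1$, or else $M = A_1 + B_1$ and $A_1 \cap B_1$ has index $p^2$ in $M$. As $A$, $B$, $M$ have equal covolumes, $E = A \cap B$ has the same index in $A$ as in $B$, and this index is $p$ or $p^2$.

Suppose that the index is $p$, so that $pA \subset B$. If $A_1 = B_1$, then $M$ contains $E$ with index $p$. Otherwise $M$ has index $p$ in $A + B$. Hence $r \leq 2d_p$.

Suppose that the index is $p^2$. Then $A_1 \neq B_1$ and $A_1 \cap B_1 = E$, so $M = A_1 + B_1$ is determined by a subgroup of order $p$ in each of $A/E$ and $B/E$. If both groups are cyclic, then $r \leq 1$. If not, one of them is killed by $p$, whence $pA \subset B$ or $pB \subset A$. If exactly one is non-cyclic, then $r \leq p + 1 \leq d_p$. If both are, then $(A + B)/E \cong \F_p^4$, so that $n \geq 4$ and $r \leq (p+1)^2 \leq d_p$.
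\end{proof}

\section{The amplified pre-trace inequality} \label{sec-amp}

Let
\[
\cB = \{ g \in \Delta : \norm{\tilde g}_z \leq 2, \ \norm{\tilde g^{-1}}_z \leq 2 \}.
\]

\begin{lemma} \label{lemma-pretrace}
For every finite set $\cS \subset \cL$ we have
\[
\Big( \sum_{M \in \cS} |\Phi(M)| \Big)^2 \ll \sum_{g \in \cB} |\cS \cap \cS g|.
\]
\end{lemma}

\begin{proof}
A joint eigenfunction of the invariant differential operators on $G/K$ has the mean value property
\[
\int_K \phi(wkh) \, dk = \varphi_\mu(h) \phi(w) \qquad (w, h \in G),
\]
where $\varphi_\mu$ is the spherical function of parameter $\mu$ \cite[Ch.~IV, Prop.~2.4]{He}. It is continuous and equals $1$ on $K$. Choose $1 < s \leq \sqrt 2$ such that $|\varphi_\mu| \geq 1/2$ on the $K$-bi-invariant set $U = \{ h \in G : \norm{h}, \norm{h^{-1}} \leq s \}$. Taking absolute values and integrating over $h \in U$, we get $|\phi(w)| \ll \int_{wU} |\phi|$.

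Write each $M \in \cS$ as $\Z^n \alpha_M$ with $\alpha_M \in \Delta$, and put $V_M = \tilde\alpha_M z U$. By folding, the Cauchy-Schwarz inequality and unfolding,
\begin{align*}
\Big( \sum_{M \in \cS} |\Phi(M)| \Big)^2
&\ll \Big( \int_{\Gamma \backslash G} |\phi(x)| \sum_{M \in \cS} \sum_{\gamma \in \Gamma} \mathbf{1}_{V_M}(\gamma x) \, dx \Big)^2 \\
&\ll \sum_{M, M' \in \cS} \sum_{\gamma \in \Gamma} \vol(\gamma V_M \cap V_{M'}).
\end{align*}
Each term is at most $\vol(U)$. If it is non-zero, then $g = \alpha_{M'}^{-1} \gamma \alpha_M$ satisfies $z^{-1} \tilde g z \in UU^{-1}$, so $g \in \cB$. Moreover $M = M'g$ lies in $\cS \cap \cS g$, and the pair $(g, M)$ determines $M'$ and $\gamma$.
\end{proof}

For $P \geq 2$, let $\cP$ be the set of primes in $[P, 2P]$ other than $N$, and put
\[
\cT = \{ (p, q, \gamma) \in \cP \times \cP \times H(8P^2) : \det \gamma = (pq)^n, \ \gamma \text{ is not scalar} \}.
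\]

\begin{proposition} \label{prop-amp}
We have
\[
|\cP|^2 |\phi(z)|^2 \ll P \, |H(2)| + \frac{|H(8P)|}{P^{n-1}} + \frac{|\cT|}{P^{2n-2}}.
\]
\end{proposition}

\begin{proof}
There is a set $\cQ \subset \cP$ with $|\cQ| \geq |\cP|/2$ such that $|\lambda(p)|^2 \geq d_p/2$ holds either for all $p \in \cQ$ or for none. In each case we apply Lemma \ref{lemma-pretrace} to a suitable $\cS$ and count the pairs $(g, M)$ with $g \in \cB$ and $M \in \cS \cap \cS g$. The pairs with $g \in \Gamma$ number at most $|\cS| \, |H(2)|$, so we consider only $g \notin \Gamma$, that is, $\Z^n g \neq \Z^n$.

\emph{Case I: $|\lambda(p)|^2 \geq d_p/2$ for all $p \in \cQ$.}
Let $\cS$ consist of the sublattices of $\Z^n$ whose index lies in $\cQ$. Then $|\cS| \ll P^n$, and \eqref{eq-hecke} gives
\[
\sum_{M \in \cS} |\Phi(M)| \gg |\cP| P^{(n-1)/2} |\phi(z)|.
\]
For a pair $(g, M)$, the lattice $M$ has index $p$ in $\Z^n$ and index $q$ in $\Z^n g$, for some $p, q \in \cQ$. Since these indices are prime and $\Z^n g \neq \Z^n$, we have $M = \Z^n \cap \Z^n g$. Also $q \Z^n g \subset M \subset \Z^n$ and $\det g = p/q$, so $qg \in H(8P)$. The matrix $qg$ has determinant $pq^{n-1}$ and so arises from at most two values of $q$. Hence there are at most $2|H(8P)|$ pairs, and
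\[
|\cP|^2 P^{n-1} |\phi(z)|^2 \ll P^n |H(2)| + |H(8P)|.
\]

\emph{Case II: $|\lambda(p)|^2 < d_p/2$ for all $p \in \cQ$.}
Let $\cS$ be the disjoint union over $p \in \cQ$ of the sets of $p$-neighbours of $\Z^n$. Then $|\cS| \ll P^{2n-1}$, and \eqref{eq-neighbour} gives
\[
\sum_{M \in \cS} |\Phi(M)| \gg |\cP| P^{n-1} |\phi(z)|.
\]
We must sum, over $p, q \in \cQ$ and $g \in \cB \setminus \Gamma$, the number $r$ of lattices $M$ with $M \sim_p \Z^n$ and $M \sim_q \Z^n g$. If $r \geq 1$, then $\det g = 1$ and $pq\Z^n g \subset pM \subset \Z^n$. As $g \notin \Gamma$, the matrix $g$ is not scalar, and so $(p, q, pqg) \in \cT$. The terms with $r = 1$ therefore contribute at most $|\cT|$.

If $r > 1$, then Lemma \ref{lemma-neighbours} shows that $p = q$, that $r \ll P^{n-1}$, and that $pg$ or $pg^{-1}$ is integral. That matrix lies in $H(4P)$, and its determinant $p^n$ determines $p$. So there are at most $2|H(4P)|$ such terms. Altogether,
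\[
|\cP|^2 P^{2n-2} |\phi(z)|^2 \ll P^{2n-1} |H(2)| + |\cT| + P^{n-1} |H(4P)|. \qedhere
\]
\end{proof}

\section{Counting matrices} \label{sec-count}

Recall the ring homomorphism $\psi \colon \cR \to \F_N$, which is characterised by $e_n \gamma \equiv \psi(\gamma) e_n \pmod N$. The definition \eqref{eq-rho} says that
\begin{equation} \label{eq-rigid}
\xi \in \cR, \quad \psi(\xi) = 0, \quad \norm{\xi}_z < \rho \qquad \Longrightarrow \qquad \xi = 0.
\end{equation}
This is all that we use about the point $z$.

\subsection{Small matrices}

\begin{lemma} \label{lemma-count}
Let $1 \leq \Lambda < \rho/2$.
\begin{enumerate}
\item We have $|H(\Lambda)| \leq (2\Lambda + 1)^n$.
\item If $\gamma \in H(\Lambda)$ has only one complex eigenvalue, then $\gamma$ is scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the vectors of $\Z^n$ that are \emph{non-zero} multiples of $e_n$ modulo $N$, choose $u$ with $\ell = |uz|$ minimal. For distinct $\gamma_1, \gamma_2 \in H(\Lambda)$ we have $\psi(\gamma_1 - \gamma_2) \neq 0$ by \eqref{eq-rigid}. As $N$ is prime, $u(\gamma_1 - \gamma_2)$ is again a non-zero multiple of $e_n$ modulo $N$, and so $|u\gamma_1 z - u\gamma_2 z| \geq \ell$. On the other hand, $|u \gamma z| \leq \norm{\gamma}_z |uz| \leq \Lambda \ell$ for $\gamma \in H(\Lambda)$. The open balls of radius $\ell/2$ around the points $u\gamma z$ are thus disjoint and lie in a ball of radius $(\Lambda + 1/2)\ell$. Comparing volumes gives the bound.

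(2) The eigenvalue $a = \operatorname{tr}(\gamma)/n$ is rational and integral over $\Z$, so $a \in \Z$. Also $|a| \leq \Lambda$. From $(\gamma - a)^n = 0$ we get $\psi(\gamma - a) = 0$, and $\norm{\gamma - a}_z \leq 2\Lambda < \rho$. Hence $\gamma = a$ by \eqref{eq-rigid}.
\end{proof}

\subsection{Determinants that are perfect powers}
Lemma \ref{lemma-count} alone gives $|\cT| \ll P^{2n}$, which just fails to yield a saving. The shape of the determinant provides one more factor of $P$.

\begin{proposition} \label{prop-power}
If $P \geq 2$ and $8P^2 < \rho/4$, then $|\cT| \ll P^{2n-1}$.
\end{proposition}

\begin{proof}
Put $\Lambda = 8P^2$. A coset $\gamma + \Z$ that meets $H(\Lambda)$ contains at least $\Lambda$ elements of $H(2\Lambda)$. By Lemma \ref{lemma-count}(1), the number of such cosets is $\ll \Lambda^{n-1} \ll P^{2n-2}$. It is therefore enough to fix a non-scalar $\gamma \in H(\Lambda)$, to put $f(X) = \det(X + \gamma)$, and to show that
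\begin{equation} \label{eq-dioph}
f(t) = (pq)^n, \qquad p, q \in \cP, \quad t \in \Z, \quad |t| \leq 2\Lambda,
\end{equation}
has $O(P)$ solutions $(p, q, t)$.

Let $h \in \Z[X]$ be the product of the distinct monic irreducible factors of $f$. By Lemma \ref{lemma-count}(2), every root of $f$ has multiplicity at most $n - 1$, so $f$ divides $h^{n-1}$ in $\Z[X]$. Thus \eqref{eq-dioph} implies $p^n \mid h(t)^{n-1}$, and hence
\[
h(t) \equiv 0 \pmod{p^2}.
\]
The roots of $h$ are distinct and of absolute value at most $\Lambda$. Its discriminant $D$ is therefore a non-zero integer with $|D| \leq (16P^2)^{n(n-1)}$, and only $O(1)$ primes in $\cP$ divide $D$.

If $p \mid D$, there are $O(P)$ choices of $q$, and then at most $n$ choices of $t$. If $p \nmid D$, then $h$ has at most $n$ roots modulo $p^2$, by Hensel's lemma. As $|t| \leq 16p^2$, this leaves $O(1)$ choices of $t$, and $p$ and $t$ determine $q$. Each case contributes $O(P)$ solutions in total.
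\end{proof}

\section{Final steps} \label{sec-final}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm-point}]
Take $P = \rho^{1/2}/6$, so that $8P^2 < \rho/4$. If $\rho_0$ is large enough, then $P \geq 2$, and $|\cP| \gg P/\log P$ by the prime number theorem. Lemma \ref{lemma-count} and Proposition \ref{prop-power} give
\[
|H(2)| \ll 1, \qquad |H(8P)| \ll P^n, \qquad |\cT| \ll P^{2n-1}.
\]
All three terms in Proposition \ref{prop-amp} are thus $O(P)$, and $|\phi(z)|^2 \ll (\log P)^2/P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bulk}]
Represent a point of $\Omega_N^\natural$ as $z = \sigma g$, with $\sigma \in \SL_n(\Z)$ and $g$ in a compact subset of $G$ depending only on $\Omega$. A matrix $\xi$ as in \eqref{eq-rho} has the form $\diag(1, \ldots, 1, N) \eta$ with $0 \neq \eta \in M_n(\Z)$, and then
\[
z^{-1} \xi z = N^{1/n} \cdot (z')^T \eta \sigma \cdot g.
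\]
The columns of $(z')^T \eta \sigma$ are transposes of vectors in $L_{z'}$, and they are not all zero. Hence
\[
\rho(z) \geq N^{1/n} \lambda_1(L_{z'}) / \norm{g^{-1}}.
\]
On $\Omega_N^+$ this is $\gg N^{1/(2n)}$, and Theorem \ref{thm-point} gives the result for large $N$. For the remaining $N$, Lemma \ref{lemma-pretrace} with $\cS = \{\Z^n\}$ gives
\[
|\phi(z)|^2 \ll |\{ \gamma \in \SL_n(\Z) : \norm{g^{-1} \gamma g} \leq 2 \}| \ll 1.
\]
The assertion about $\Omega_N$ follows from Lemma \ref{lemma-bulk} below.
\end{proof}

\subsection{The bulk} \label{sec-bulk}
It remains to compare definitions. The set $\Omega_N \subset \Omega_N^\natural$ is described in two ways in \cite{To}, and we cover both. Write $z = n(x) \diag(a_1, \ldots, a_n)$ in Iwasawa coordinates, with $n(x) = (x_{ij})$ upper triangular unipotent, and put $y_i = a_{n-i}/a_{n-i+1}$.

\begin{itemize}
\item[(A)] In \cite[Remark 5.3]{To}, a point $w$ lies in $\Omega_N$ if $w$ or $w'$ has a representative $z$ satisfying a list of conditions, called case (2.b). The list includes $\lambda_1(L_z) \gg 1$ and $\lambda_1(L_{z'}) \gg N^{-1/(2n)}$.

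\item[(B)] In \cite[Section 1.2]{To}, one sets $\Omega_N = \Omega_N^\natural \setminus C_N$. The set $C_N$ consists of the points represented, up to the Fricke involution, by some $z$ in the Siegel set
\begin{equation} \label{eq-siegel}
|x_{ij}| \leq 1/2 \quad (i < j), \qquad \min(Ny_1, y_2, \ldots, y_{n-1}) \geq \sqrt{3}/2
\end{equation}
with $\max(Ny_1, y_2, \ldots, y_{n-1}) \gg N^{1/(2n^4)}$. The constants are left implicit in \cite{To}. We have inserted the usual value $\sqrt 3/2$. Any smaller value works equally well, and the constant in the last condition is arbitrary.
\end{itemize}

\begin{lemma} \label{lemma-bulk}
With either description, $\Omega_N \subset \Omega_N^+$ for some $c > 0$ independent of $N$.
\end{lemma}

\begin{proof}
Let $w \in \Omega_N$. In (A), the lattice $L_{w'}$ is isometric to $L_z$ or $L_{z'}$, and there is nothing to prove.

In (B), we may assume by compactness that $N$ is large. We first show that $w$ has a representative in \eqref{eq-siegel}. The lattice $J = (N\Z)^{n-1} \times \Z$ is $\Gamma$-stable and has covolume $N^{n-1}$. Choose $0 \neq u \in J$ with $|uw|$ minimal. By Minkowski's theorem, $|uw| \ll N^{1 - 1/n}$. Since $\lambda_1(L_w) \gg 1$, it follows that $u \notin N\Z^n$. By minimality, $u$ is then primitive in $\Z^n$, so it is the last row of some $\gamma \in \Gamma$.

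Put $z = \gamma w$, so that $e_n z$ is a shortest vector of $Jz$. Multiplying on the left by elements of $\Gamma$ with last row $e_n$ preserves this property. By classical reduction in degree $n-1$ \cite[Prop.~1.3.2]{Go}, we can thereby arrange that $y_i \geq \sqrt{3}/2$ for $i \geq 2$, and then that all $|x_{ij}| \leq 1/2$. If $t$ is an integer nearest to $-Nx_{n-1,n}$, then
\[
a_n^2 = |e_n z|^2 \leq |(Ne_{n-1} + te_n) z|^2 \leq N^2 a_{n-1}^2 + a_n^2/4.
\]
Thus $Ny_1 \geq \sqrt{3}/2$, and $z$ satisfies \eqref{eq-siegel}.

As $w \notin C_N$, the numbers $Ny_1, y_2, \ldots, y_{n-1}$ are all $\gg 1$ and $\ll N^{1/(2n^4)}$. They are the ratios of consecutive diagonal entries of the triangular matrix $z'$, which has determinant $1$. So each diagonal entry of $z'$ is $\gg N^{-(n-1)/(2n^4)} \geq N^{-1/(2n)}$. Finally, a non-zero vector in the row lattice of a triangular matrix is at least as long as the smallest diagonal entry.
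\end{proof}

\begin{remark}
One also sees directly that little is lost by the truncation, namely
\[
\vol(\Omega_N^\natural \setminus \Omega_N^+) \ll N^{n - 3/2}.
\]
Let $N$ be large and write $z = \sigma g$ as above. The coset $\Gamma \sigma$ corresponds to the point $e_n \sigma$ of $\mathbb{P}^{n-1}(\F_N)$. If $z \notin \Omega_N^+$, this point is orthogonal modulo $N$ to a non-zero $v \in \Z^n$ with $|v| \ll N^{1/(2n)}$. There are $O(N^{1/2})$ such vectors, and each excludes $O(N^{n-2})$ cosets.
\end{remark}

\end{document}
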